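\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Boundedness and heights]{On boundedness and heights of polarized Calabi--Yau fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{abstract}
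We prove that polarized log Calabi--Yau fibrations over bounded bases are birationally bounded in positive characteristic, in every dimension and uniformly in the characteristic, provided that the generic fiber is uniformly $F$-regular. Nothing is assumed on the geometric generic fiber. More precisely, the generic fiber has equations whose height is linear in the degree of the log canonical divisor. As applications, we obtain a Northcott theorem for Calabi--Yau pairs over finitely generated fields, and liftable smooth models in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundedness problem}
A log Calabi--Yau fibration is a contraction $g\colon(X,\Delta)\to Z$ such that $K_X+\Delta\sim_{\Q}g^*N$ for some $N$. Iitaka fibrations of good minimal models and fibered Calabi--Yau varieties are the basic examples. The total spaces need not be bounded when the bases and the general fibers are bounded. One also has to bound $N$ and the degree of a polarization defined on the generic fiber. Birkar and Hacon conjectured that these conditions suffice (see \cite[\S1]{JJZ}).

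In characteristic zero this problem is now well understood. The study of elliptic Calabi--Yau threefolds goes back to Gross \cite{Gr}, and fibrations of Fano type were treated by Birkar \cite{B2}. For general polarized fibers, Jiao \cite{Ji} proved birational boundedness, and Hashizume--Hattori \cite{HH} proved boundedness over curves. Over arbitrary bases, Jiang--Jiao--Zhu \cite{JJZ} proved boundedness in codimension one, and H.~Zhu \cite{Zh} recently proved boundedness. These works rely on the minimal model program and the canonical bundle formula and, over bases of higher dimension, on moduli spaces of the fibers.

\subsection{Positive characteristic}
None of these tools is available in arbitrary dimension in characteristic $p>0$. There are also new phenomena. Even if $X$ is smooth, every fiber of $g$ may be non-normal or non-reduced, so that there is no evident moduli map. Multiple fibers may be wild, and the polarized generic fiber may have an automorphism group of positive dimension, as happens for quasi-elliptic surfaces. For abelian varieties over function fields of curves there are the finiteness theorems of Parshin, Zarhin and Moret-Bailly (see \cite{MB}). Threefolds of Fano type in large characteristic have recently been studied by Liu and by Jiang (see \cite{XJ}). We know of no earlier boundedness theorem for general Calabi--Yau fibrations in characteristic $p$.

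In this paper we solve the birational form of the problem for the following class of generic fibers.

\begin{defn}\label{defn-pair}
Let $\Lambda$ be a field finitely generated over a perfect field of characteristic $p>0$. Let $d\in\Z_{>0}$ and $\epsilon\in\Q_{>0}$. A \emph{$(d,\epsilon)$-pair} over $\Lambda$ consists of a normal projective variety $G$ over $\Lambda$, an effective $\Q$-divisor $\Delta_G$ and a very ample divisor $L$ such that
\begin{enumerate}[(i)]
\item $K_G+\Delta_G\sim_{\Q}0$, and the nonzero coefficients of $\Delta_G$ are at least $\epsilon$,
\item the degree $L^{\dim G}$ over $\Lambda$ is at most $d$, and
\item $(G,\Delta_G+\epsilon D)$ is strongly $F$-regular for every effective $D\sim_{\Q}L$.
\end{enumerate}
\end{defn}

Condition (iii) plays the role of the $\epsilon$-lc condition (cf.~\cite[Theorem 1.8]{B1}). It holds with $\epsilon=1/(d+1)$ whenever $G$ is regular and $\Delta_G=0$ (Example \ref{ex-regular}). In particular, it is automatic for fibrations with smooth total space and no boundary.

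\begin{thm}[Boundedness]\label{thm-bdd}
Fix $n,d,v\in\Z_{>0}$ and $\epsilon\in\Q_{>0}$. There is a constant $C$, depending only on $n$, $d$, $v$ and $\epsilon$, with the following property. Let $g\colon X\to Z$ be a contraction of normal projective varieties over an algebraically closed field $k$ of positive characteristic, and let $\Delta\ge0$ be a $\Q$-divisor on $X$. Suppose that
\begin{enumerate}[{\rm(i)}]
\item $\dim X=n$ and $\dim Z\ge1$,
\item $H_Z$ is a very ample divisor on $Z$ with $H_Z^{\dim Z}\le v$,
\item $K_X+\Delta\sim_{\Q}g^*N$ for a $\Q$-Cartier $\Q$-divisor $N$ such that $H_Z-N$ is pseudo-effective, and
\item the generic fiber of $(X,\Delta)$ is a $(d,\epsilon)$-pair over $k(Z)$ for some $L$.
\end{enumerate}
Then $X$ is birational over $Z$ to a subvariety of $Z\times\PP^{\rho}$, with $\rho\le C$, of degree at most $C$ with respect to $H_Z\boxtimes\OO(1)$. The birational map is an isomorphism on the generic fibers, and the transform of the horizontal part of $\Supp\Delta$ has degree at most $C$.

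In particular, these varieties $X$ are birationally bounded over $\Spec\Z$.
\end{thm}

All primes are allowed, including $2$ and $3$. We assume neither the existence of resolutions nor a bound on the index of $K_G+\Delta_G$. On the other hand, the conclusion is birational. We do not bound $X$ up to isomorphism, which would require hypotheses on the singularities of $X$ away from the generic fiber.

Theorem \ref{thm-bdd} has the following consequences.

\begin{cor}\label{cor-lift}
There is a number $p_0$, depending only on $n$, $d$, $v$ and $\epsilon$, such that in characteristic $p>p_0$ every $X$ as in Theorem \ref{thm-bdd} is birational to a smooth projective variety that lifts to the ring of Witt vectors $W(k)$.
\end{cor}

\begin{cor}\label{cor-kappa}
Fix $n$, $d$ and $v$. Consider smooth projective $n$-folds $X$ over algebraically closed fields of positive characteristic such that $K_X$ is semiample, $\kappa(X)=1$, and the Iitaka volume of $K_X$ is at most $v$. Suppose that the generic fiber of the Iitaka fibration is smooth and has a very ample divisor of degree at most $d$. Then these varieties are birationally bounded over $\Spec\Z$.
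\end{cor}

\subsection{Heights}\label{subsec-height}
We deduce Theorem \ref{thm-bdd} from a quantitative statement, which does not need a relatively minimal model. Let $k$ be a perfect field of characteristic $p>0$, let $b\ge1$, and put $\Lambda=k(t_1,\dots,t_b)$. Let
\[
f\colon X\to(\PP^1)^b
\]
be a surjective morphism from a normal projective variety over $k$, with generic fiber $G$ and Stein factorization $X\to Z\to(\PP^1)^b$. We put
\[
H_j:=f^*\{t_j=\infty\},\qquad H:=H_1+\dots+H_b.
\]
An effective Weil divisor $E$ on $X$ is called \emph{degenerate} if it is disjoint from $G$ and every prime divisor of $Z$ is the image of a prime divisor of $X$ not contained in $E$. For a $\Q$-divisor $\Delta\ge0$ on $X$ with $K_G+\Delta|_G\sim_{\Q}0$, we define the \emph{height} by
\[
h(X,\Delta):=\min\left\{h\in\Z_{>0}\;\middle|\;
\begin{array}{l}
\text{$hH+E-(K_X+\Delta)$ is $\Q$-linearly equivalent}\\
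\text{to an effective $\Q$-divisor for some degenerate $E$}
\end{array}\right\}.
\]
For example, if $K_X+\Delta\sim_{\Q}f^*\OO(a_1,\dots,a_b)$, then $h(X,\Delta)\le\max\{1,\lceil a_1\rceil,\dots,\lceil a_b\rceil\}$. This invariant is an analog of the unstable Faltings height.

\begin{thm}[Height inequality]\label{thm-height}
Fix $n,d\in\Z_{>0}$ and $\epsilon\in\Q_{>0}$. There is a constant $C$, depending only on $n$, $d$ and $\epsilon$, with the following property. With notation as above, suppose that $\dim X=n$ and that $(G,\Delta|_G,L)$ is a $(d,\epsilon)$-pair over $\Lambda$. Then there is a closed immersion $G\subset\PP^{\rho}_{\Lambda}$ such that
\begin{itemize}
\item $\rho\le C$ and $\OO_G(1)\cong\OO_G(aL)$ for some $a\le C$, and
\item the ideals of $G$ and of $\Supp\Delta|_G$ are generated by forms of degree at most $C$ whose coefficients are polynomials in $t_1,\dots,t_b$ of degree at most $C\cdot h(X,\Delta)$.
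\end{itemize}
\end{thm}

The equations are defined over $\Lambda$ itself. Thus the theorem controls the twisted forms of $G$, wild ones included, and not only its geometric isomorphism class.

\begin{cor}[Northcott property]\label{cor-north}
Let $k$ be a finite field and $h\in\Z_{>0}$. The pairs $(G,\Supp\Delta|_G)$ that occur in Theorem \ref{thm-height} with $h(X,\Delta)\le h$ fall into at most $|k|^{C'h^b}$ isomorphism classes over $\Lambda$, where $C'$ depends only on $n$, $d$ and $\epsilon$.
\end{cor}

The orders of growth in Theorem \ref{thm-height} and Corollary \ref{cor-north} are optimal (Example \ref{ex-sharp}). Our constants are not explicit.

\subsection{Contents and outline of the proof}
In \S\ref{sec-pre}, we recall facts on $F$-singularities, Izumi's theorem, separable extensions and ultraproducts.

In \S\ref{sec-lin}, we show that every effective extension of a multiple of $L$ to $X$ gives an embedding of $G$ of controlled height (Proposition \ref{prop-emb}). We add a small multiple of this divisor to the boundary and apply a positivity theorem. This device goes back to Viehweg (see \cite{V}), and it is used for Calabi--Yau fibrations over curves in \cite[Proposition 3.4]{HH}. Our positivity statements, Lemmas \ref{lem-gen} and \ref{lem-free}, adapt arguments of Keeler \cite{K}, Schwede \cite{S}, Patakfalvi \cite{P}, Popa--Schnell \cite{PS} and Ejiri \cite{E}. For each $j$, we obtain in this way equations of $G$ of small degree in $t_j$, with no control on the other variables.

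The main difficulty is to combine these $b$ systems of equations, and this is the subject of \S\ref{sec-desc}. In an ultraproduct, the rational functions of small degree in $t_j$ form a field. (For a similar use of bounded degree in descent, see Chatzidakis--Hrushovski \cite{CH}.) We prove that these fields are linearly disjoint over their intersections. Since the polarized pair has no torus action, it carries a divisor that is invariant under all automorphisms defined over separable extensions. This divisor is defined over two such fields at once, so it has small degree in both sets of variables. Proposition \ref{prop-emb} then turns it into new equations.

In \S\ref{sec-proof}, we prove Theorem \ref{thm-height} by induction on the set of controlled variables, and we deduce the other results.

\section{Preliminaries}\label{sec-pre}

\subsection*{Notation and Convention}
\begin{enumerate}[(1)]
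\item A \emph{variety} over a field is an integral separated scheme of finite type. It need not be geometrically integral. The separable closure of a field $\Omega$ is denoted by $\Omega^s$.
\item Divisors are Weil divisors, and they need not be $\Q$-Cartier. We regard $H^0(X,D)$ as a subspace of the function field. A $\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\item Canonical divisors are defined by rational top forms over the perfect ground field $k$. Thus $K_G=K_X|_G$ for a generic fiber $G$. We write $q=p^e$, and $F^e$ is the $e$-th power of the absolute Frobenius morphism.
\item For $a\in k(t_1,\dots,t_b)$ written in lowest terms, $\deg_ja$ is the maximum of the degrees in $t_j$ of its numerator and its denominator.
\end{enumerate}

\subsection{$F$-singularities}
Let $G$ be a normal variety over a field finitely generated over $k$. For every divisor $D$, the Cartier operator gives the trace map
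\[
\Tr^e\colon F^e_*\OO_G(K_G+qD)\to\OO_G(K_G+D),
\]
which is generically surjective. We use the following properties of a strongly $F$-regular pair $(G,\Gamma)$ (\cite[Proposition 2.2, Theorem 3.3]{HW}). The map
\begin{equation}\label{eq-trace}
\Tr^e\colon F^e_*\OO_G((1-q)K_G-\lfloor q\Gamma\rfloor)\to\OO_G
\end{equation}
is surjective for all $e\gg0$. If $K_G+\Gamma$ is $\Q$-Cartier, then $(G,\Gamma)$ is klt, that is, every divisorial valuation has discrepancy greater than $-1$. Strong $F$-regularity is preserved by decreasing $\Gamma$ and by \'etale base change.

\begin{ex}\label{ex-regular}
Let $G$ be regular and projective over an infinite field, and let $L$ be very ample of degree at most $d$. Fix a rational number $0<\delta\le1$. Suppose that $\Delta_G$ has simple normal crossing support and coefficients at most $1-\delta$. Then Definition \ref{defn-pair} (iii) holds with $\epsilon=\delta/(d+1)$.

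Indeed, a finite linear projection shows that the multiplicity of a prime divisor at any point is at most its degree. Hence $\epsilon D$ has multiplicity less than $\delta$ everywhere. Let $c\ne0$ be an element of a local ring $(\OO_{G,y},\mathfrak m)$. For $q\gg0$, the product of $c$ and an equation of $\lceil q\Delta_G\rceil+\lceil q\epsilon D\rceil$ has an initial form in which all exponents are less than $q$. This product is not in $\mathfrak m^{[q]}$, which is the criterion for strong $F$-regularity on a regular scheme.
\end{ex}

\subsection{Izumi's theorem}
The theorem of Izumi and Rees (\cite{R}, see also \cite{HS}) states the following. Let $R$ be an analytically irreducible excellent local domain, and let $\nu$ and $\nu'$ be divisorial valuations centered at its maximal ideal. Then $\nu\le c\nu'$ on $R$ for some constant $c$.

\begin{lem}\label{lem-izumi}
Let $O$ be an excellent discrete valuation ring. Let $W$ be a normal integral scheme, projective and flat over $O$, with $H^0(W,\OO_W)=O$ and generic fiber $W_\eta$. Let $A$ be an ample Cartier divisor on $W$. Let $w$ and $w'$ be the valuations of two components of the special fiber, normalized to extend the valuation of $O$. Then there is a constant $c$ such that
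\[
|w(\sigma)-w'(\sigma)|\le cl
\]
for all $l\ge1$ and all nonzero $\sigma\in H^0(W_\eta,lA)$, regarded as rational sections of $\OO_W(lA)$.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $O$, and put $R=\bigoplus_{l\ge0}H^0(W,lA)$. The localization of $R$ at $(\varpi)+R_{>0}$ is excellent and normal, hence analytically irreducible. For each component $w$, the formula $\nu_w(\sum\sigma_l)=\min_l(w(\sigma_l)+l)$ defines a divisorial valuation centered at this maximal ideal. After multiplying $\sigma$ by a power of $\varpi$, we may assume that $\sigma\in R_l$ and $w_0(\sigma)<1$ for some component $w_0$. Then $0\le w(\sigma)\le c\nu_{w_0}(\sigma)\le2cl$ for every component $w$.
\end{proof}

\subsection{Separable extensions}\label{subsec-sep}
A field extension is \emph{regular} if it is separable and the smaller field is algebraically closed in the larger one. Integral schemes remain integral after a regular extension. An extension of fields of characteristic $p$ with a common $p$-basis is separable.

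Let $\Omega/\Omega_0$ be separable, and let $Y$ be a scheme of finite type over $\Omega_0$. Every $\Omega$-point of $Y$ factors through a smooth $\Omega_0$-variety, namely an open subset of its closure. Hence, if $\Omega_0$ is separably closed, then
\begin{equation}\label{eq-point}
Y(\Omega)\ne\emptyset\quad\Longrightarrow\quad Y(\Omega_0)\ne\emptyset.
\end{equation}
If $Y$ is a group scheme, then it has a smooth closed subgroup with the same points over all separable extensions (\cite[Lemma C.4.1]{CGP}). A smooth connected affine group over a separably closed field is unipotent if it contains no $\mathbb{G}_m$. This follows from Grothendieck's theorem on the existence of maximal tori over the ground field (\cite[Theorem 18.2]{Bo}).

\subsection{Ultraproducts}\label{subsec-ultra}
We use the following results of van den Dries and Schmidt \cite[\S\S1--2]{DS}. Consider ideals generated in bounded degree in polynomial rings with a fixed number of variables over arbitrary fields. Their minimal primes, and intersections of boundedly many of them, are generated in bounded degree. Ideal membership and primality are first-order conditions on the coefficients.

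\begin{lem}\label{lem-bound}
Let $G$ be a projective variety of dimension $r$ over a field, and let $\LL$ be very ample of degree $\delta$. Then $h^0(G,\LL)\le(r+1)\delta$. For any embedding of $G$ by linearly independent sections of $\LL$, the ideal of $G$ is generated in degree bounded in terms of $r$ and $\delta$.
\end{lem}

\begin{proof}
Generic hyperplane sections, defined over purely transcendental extensions, are integral. Each of them satisfies $h^0(\OO)\le\delta$, as does $G$. The first assertion follows by induction on $r$. For the second, choose $r+1$ algebraically independent coordinates on the affine cone. Every other coordinate satisfies an equation of degree at most $\delta$ over them. The ideal of $G$ is a minimal prime of the ideal generated by these equations.
\end{proof}

Fix a non-principal ultrafilter on $\Z_{>0}$. The phrase ``for almost all $i$'' refers to this ultrafilter. Let $\Lambda^*$ be the ultraproduct of fields $\Lambda_i$. Subschemes $G_i\subset\PP^\rho_{\Lambda_i}$ defined in bounded degree determine a subscheme $G^*\subset\PP^\rho_{\Lambda^*}$. By the above results, this construction is compatible with inclusions, integrality, reducedness and irreducible components.

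Almost all $G_i$ and $G^*$ are fibers of one projective family of finite type over $\Z$. A constructible set that contains the point of $G^*$ contains the points of almost all $G_i$. Hence, by generic base change, $H^0(G^*,\OO(a))$ is the ultraproduct of the spaces $H^0(G_i,\OO(a))$ for each $a$. Similarly, finitely many sections embed $G^*$ if and only if they embed almost all $G_i$.

\section{Linear systems}\label{sec-lin}

In this section, $f\colon X\to(\PP^1)^b$, $G$, $Z$, $\Lambda$ and $H=\sum H_j$ are as in \S\ref{subsec-height}. We put $n=\dim X$ and $r=\dim G$, and we fix a very ample divisor $L$ on $G$. Every divisor disjoint from $G$ is bounded above by the pullback of a divisor on $(\PP^1)^b$.

\subsection{Generation along the generic fiber}
We say that a $\Q$-divisor $M$ on $X$ is \emph{free along $G$} if there is an $l>0$ such that $lM$ is integral, $lM|_G$ is Cartier, and $H^0(X,lM)$ generates $\OO_G(lM)$.

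\begin{lem}\label{lem-gen}
Let $\Gamma\ge0$ and $M$ be $\Q$-divisors on $X$. Suppose that $M$ is free along $G$ and that $M|_G\sim_\Q\mu L$ with $\mu>r+1$. Let $D$ be a divisor such that
\[
D\sim_\Q K_X+\Gamma+M+2H.
\]
Then $H^0(X,D)\ne0$. If moreover $D|_G$ is Cartier and $(G,\Gamma|_G)$ is strongly $F$-regular, then $H^0(X,D)$ defines a closed immersion of $G$ over $\Lambda$.
\end{lem}

\begin{proof}
We may assume that $M=D-K_X-\Gamma-2H$. Put
\[
D_e:=K_X+q(D-K_X)-\lfloor q\Gamma\rfloor=K_X+\lceil qM\rceil+2qH.
\]
Then $\Tr^e$ maps $F^e_*\OO_X(D_e)$ to $\OO_X(D)$.

We first show that $H^0(X,D_e)$ spans $H^0(G,D_e)$ over $\Lambda^q$ for $e\gg0$. Take $l$ as in the definition of freeness. Since $M|_G$ is ample, the module $\bigoplus_{u\ge0}H^0(G,K_X+\lceil uM\rceil)$ is finite over the $\Lambda$-algebra generated by $H^0(X,lM)$. After multiplication by elements of $\Lambda^\times$, its finitely many homogeneous generators extend to sections of the divisors $K_X+\lceil uM\rceil+cH$ for a fixed $c$. Therefore $H^0(X,K_X+\lceil qM\rceil+qH)$ spans $H^0(G,D_e)$ over $\Lambda$ when $q\ge c$. The monomials $t^\beta$ with $0\le\beta_j<q$ form a basis of $\Lambda$ over $\Lambda^q$, and they belong to $H^0(X,qH)$. This proves the assertion, and it follows that
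\begin{equation}\label{eq-span}
\Tr^eH^0(G,D_e)\subset\Lambda\cdot H^0(X,D).
\end{equation}

Next, $H^i(G,D_e-(i+1)qL)=0$ for $1\le i\le r$ and $e\gg0$. This is Serre vanishing, because $\mu>r+1$ and only finitely many divisorial sheaves occur up to twists by powers of $L$. Hence $F^e_*\OO_G(D_e)\otimes\OO_G(-L)$ is $0$-regular, and so it is globally generated. Put
\[
U:=\Tr^eH^0(G,D_e-qL)\subset H^0(G,D-L).
\]
Since the trace is generically surjective, we have $U\ne0$. By \eqref{eq-span}, the space $\Lambda\cdot H^0(X,D)$ contains $U\cdot H^0(G,L)$. This proves the first statement. Under the additional hypotheses, $U$ is base point free by \eqref{eq-trace}, so $U\cdot H^0(G,L)$ is very ample.
\end{proof}

\begin{lem}\label{lem-free}
Let $\Gamma\ge0$ be a $\Q$-divisor on $X$ such that $(G,\Gamma|_G)$ is strongly $F$-regular and $K_G+\Gamma|_G\sim_\Q\mu L$ with $\mu>0$. Then $K_X+\Gamma+4H$ is free along $G$.
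\end{lem}

\begin{proof}
Put $M=K_X+\Gamma+2H$. Let $\tau$ be the infimum of the rational numbers $s\ge0$ such that $M+sH$ is free along $G$. It is finite because $M|_G$ is ample. Take a sufficiently large and divisible $l$, and put $u=\lfloor(l-1)\tau\rfloor+1$. Then $(l-1)M+uH$ is free along $G$, and
\[
lM+uH=K_X+\Gamma+\bigl((l-1)M+uH\bigr)+2H.
\]
By Lemma \ref{lem-gen}, $lM+uH$ is free along $G$. Thus $l\tau\le u\le(l-1)\tau+1$, and hence $\tau\le1$.
\end{proof}

In the rest of this section, we assume that $(G,\Delta|_G,L)$ is a $(d,\epsilon)$-pair, and we put $h=h(X,\Delta)$. After adding to $\Delta$ an effective $\Q$-divisor disjoint from $G$, we have
\[
K_X+\Delta\sim_\Q P:=hH+E
\]
with $E$ degenerate. Let $S$ be the sum of the components of $\Delta$ that meet $G$.

\begin{prop}\label{prop-emb}
Let $A$ be a $\Q$-effective divisor on $X$ with $A|_G\sim aL$, where $a\in\Z_{>0}$. There are positive integers $c_1$, $c_2$ and $c_3$, depending only on $n$, $r$, $\epsilon$ and $a$, with the following property. The divisor
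\[
D:=c_1A+c_2P+c_3H
\]
has $\Lambda$-linearly independent sections $v_0,\dots,v_\rho\in H^0(X,D)$ that embed $G$ in $\PP^\rho_\Lambda$, and $v_0$ vanishes along $S$.
\end{prop}

\begin{proof}
Put $m=\lceil1/\epsilon\rceil$, and take an effective $A'\sim_\Q A$. By Definition \ref{defn-pair} (iii), Lemma \ref{lem-free} applies to $\Gamma=\Delta+\frac1{ma}A'$. Hence
\[
M:=(r+2)\bigl(A+ma(P+4H)\bigr)
\]
is free along $G$. By Lemma \ref{lem-gen} with $\Gamma=\Delta$, the sections of $D_0:=P+M+2H$ embed $G$.

In particular, $k(X)$ is generated over $k$ by the $t_j$ and by ratios of sections of $D_0$. We choose a separating transcendence basis $\xi_1,\dots,\xi_n$ among these generators. The poles of $d\xi_i$ are bounded by twice the poles of $\xi_i$. The form $d\xi_1\wedge\dots\wedge d\xi_n$ therefore shows that $K_X+2H+2nD_0\sim R$ for an effective divisor $R$. We put
\[
D:=D_0+m(P+2H+2nD_0).
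\]
The space $H^0(X,D)$ contains all products of $1+2mn$ sections of $D_0$, so it embeds $G$. Moreover,
\[
D-S\sim_\Q K_X+\bigl(\Delta+(m\Delta-S)+mR\bigr)+M+2H,
\]
and $m\Delta-S\ge0$. By Lemma \ref{lem-gen}, there is a nonzero $v_0\in H^0(X,D-S)$. We complete it to a maximal $\Lambda$-linearly independent subset of $H^0(X,D)$.
\end{proof}

\subsection{Degree functions}
We now construct a linear function that measures the degree of a divisor in the variable $t_j$.

\begin{prop}\label{prop-gamma}
For each $1\le j\le b$, there is a $\Q$-linear function $\gamma_j$, from the space of $\Q$-divisors on $X$ to $\mathbb{R}$, satisfying the following.
\begin{enumerate}[{\rm(i)}]
\item $\gamma_j$ is nonnegative on $\Q$-effective divisors. In particular, it vanishes on principal divisors.
\item $\gamma_j(H_j)=1$, $\gamma_j(H_l)=0$ for $l\ne j$, and $\gamma_j(E)=0$.
\item There is a $\Q$-effective divisor $A_j$ such that $A_j|_G\sim L$ and $\gamma_j(A_j)\le1$.
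\end{enumerate}
\end{prop}

\begin{proof}
Put $V=E+\sum_{l\ne j}H_l$. For a $\Q$-divisor $D$, we set
\[
\theta(D):=\sup\{\tau\in\Q\mid\text{$D-\tau H_j+uV$ is $\Q$-effective for some $u\ge0$}\}.
\]

We first show that $\theta(D)<+\infty$. We may replace $D$ by a larger ample Cartier divisor $A$. Let $X_j$ and $Z_j$ be the generic fibers of $X$ and $Z$ over $k_j:=k(t_l\mid l\ne j)$. Then $Z_j$ is a normal curve. Suppose that $\sigma$ is a nonzero section of $s(A-\tau H_j+uE)$ on $X_j$ for some $s\in\Z_{>0}$. Over each of the finitely many points of $Z_j$ below $E$, some component of the fiber is not contained in $E$. Along this component, $\sigma$ is regular as a section of $s(A-\tau H_j)$. Since $H_j$ is a pullback from $Z_j$, Lemma \ref{lem-izumi} shows that $\sigma$ is a section of $s(A-\tau H_j+cE)$, where $c$ is independent of $s$, $u$, $\tau$ and $\sigma$. Intersecting with $A^r$ on $X_j$, we obtain an upper bound for $\tau$.

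The function $\theta$ is superadditive and positively homogeneous, and it is finite at $D$ if $D|_G$ is $\Q$-effective. Let $\bar L$ be the closure of $L$ in $X$. For every $D$, the value $\theta(\bar L+sD)$ is finite for all rational $s$ close to $0$. Hence the directional derivative
\[
\theta'(D):=\lim_{s\to0^+}\frac{\theta(\bar L+sD)-\theta(\bar L)}{s}
\]
is finite, superadditive and positively homogeneous. It satisfies $\theta'\ge\theta$ and $\theta'(\pm\bar L)=\pm\theta(\bar L)$. By the Hahn--Banach theorem, there is a $\Q$-linear function $\gamma_j\ge\theta'$. Then $\gamma_j\ge\theta$ and $\gamma_j(\bar L)=\theta(\bar L)$.

Now (i) holds because $\theta\ge0$ on $\Q$-effective divisors. The inequalities $\theta(\pm H_j)\ge\pm1$, $\theta(\pm H_l)\ge0$ for $l\ne j$, and $\theta(\pm E)\ge0$ give (ii). For (iii), let $\tau$ be the largest integer less than $\theta(\bar L)$, and put $A_j=\bar L-\tau H_j+uV$ for a large integer $u$.
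\end{proof}

\begin{lem}\label{lem-rel}
Let $D$ be a divisor on $X$, and let $\varphi_0,\dots,\varphi_s\in H^0(X,D)$ be a minimal $\Lambda$-linearly dependent family of nonzero sections. Write the relation as $\sum a_\nu\varphi_\nu=0$ with coprime $a_\nu\in k[t_1,\dots,t_b]$. Then $\deg_ja_\nu\le s\gamma_j(D)$ for all $\nu$ and $j$.
\end{lem}

\begin{proof}
Put $\delta=\max_\nu\deg_ja_\nu$. On $\PP^1_{k_j}$, the sections define a map $\OO^{s+1}\to f_*\OO_{X_j}(D)$ with kernel $\OO(-\delta)$. Its image is locally free of rank $s$ and degree $\delta$, so it has a summand $\OO(\tau)$ with $\tau\ge\delta/s$. Thus $D-\tau H_j$ has a nonzero section on $X_j$. It follows that $D-\tau H_j+u\sum_{l\ne j}H_l$ has a nonzero section on $X$ for some $u$, and hence $\tau\le\gamma_j(D)$.
\end{proof}

\section{Tools for descent}\label{sec-desc}

\subsection{Invariant divisors}
A \emph{triple} $(G,S,\LL)$ over a field $\Omega$ of any characteristic consists of a projective scheme $G$, a closed subscheme $S$ and a very ample line bundle $\LL$. An isomorphism of triples is required to preserve $S$ and the isomorphism class of $\LL$.

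\begin{defn}
A triple is \emph{torus-free} if every connected component $G'$ of $G_{\Omega^s}$ is integral, and no nontrivial one-parameter subgroup of $\PGL(H^0(G',\LL))$ preserves both $G'$ and $S\cap G'$.
\end{defn}

\begin{lem}\label{lem-torus}
Let $(G,\Delta_G,L)$ be a $(d,\epsilon)$-pair over $\Lambda=k(t_1,\dots,t_b)$. Then the triple $(G,\Supp\Delta_G,\OO_G(aL))$ is torus-free for every $a\ge1$.
\end{lem}

\begin{proof}
Normality is preserved by separable extensions, so the components are integral. Suppose that a nontrivial one-parameter subgroup exists. We may replace $\Lambda$ by a finite separable extension over which it is defined, and $G$ by the component. Then $(G,\Delta_G)$ is still klt.

A semi-invariant form vanishing on the non-regular locus and on $\Supp\Delta_G$ defines a regular invariant affine open subset disjoint from $\Delta_G$. Its coordinate ring is a domain with a nontrivial grading. Inverting the nonzero homogeneous elements, we obtain a ring $\Omega[T^{\pm1}]$, where $\Omega$ is a field. Take a rational $l$-canonical form with divisor $-l\Delta_G$. It has no zeros or poles on $\Spec\Omega[T^{\pm1}]$, so it equals $cT^u(dT\wedge\eta)^{\otimes l}$ for some $c\in\Omega^\times$, $u\in\Z$ and a top form $\eta$ of $\Omega/k$. Its orders at the divisorial valuations $T=0$ and $T=\infty$ are $u$ and $-u-2l$. Both are greater than $-l$ by the klt property, which is a contradiction.
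\end{proof}

\begin{lem}\label{lem-inv}
Let $(G,S,\LL)$ be a torus-free triple over a separably closed field $\Omega_0$, and let $\Omega/\Omega_0$ be separable. Then there is a divisor $B\in|\LL^{\otimes a}|$, for some $a>0$, such that $B_\Omega$ is preserved by every automorphism of $(G,S,\LL)_\Omega$.
\end{lem}

\begin{proof}
Let $G'$ be a connected component. Consider the stabilizer of $G'$ and $S\cap G'$ in $\PGL(H^0(G',\LL))$. Let $\mathcal{A}$ be its smooth subgroup with the same points over separable extensions. By \S\ref{subsec-sep}, the identity component $\mathcal{A}^0$ is unipotent. If $a$ is divisible by $h^0(G',\LL)$, then $\LL^{\otimes a}|_{G'}$ is $\mathcal{A}$-linearized, and $\mathcal{A}^0$ fixes a nonzero section. This section defines a divisor because $G'$ is integral. We do this on all components with a common $a$, and we obtain $B_0\in|\LL^{\otimes a}|$.

The components of $G$ are geometrically connected. If two of them, regarded as triples, are isomorphic over $\Omega$, then they are isomorphic over $\Omega_0$ by \eqref{eq-point}. Moreover, $\mathcal{A}(\Omega)=\mathcal{A}(\Omega_0)\mathcal{A}^0(\Omega)$. Hence the orbit of $B_0$ under the automorphisms of $(G,S,\LL)_\Omega$ consists of finitely many divisors, all defined over $\Omega_0$. We take their sum.
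\end{proof}

\begin{prop}\label{prop-desc}
Let $\Omega_0\subset\Omega_1,\Omega_2\subset\Omega$ be fields such that
\begin{itemize}
\item $\Omega$ is regular over each of $\Omega_0$, $\Omega_1$ and $\Omega_2$, and separable over $\Omega_1\Omega_2$, and
\item $\Omega_1$ and $\Omega_2$ are linearly disjoint over $\Omega_0$.
\end{itemize}
Let $(G,S,\LL)$ be a torus-free triple over $\Omega$ with $G$ integral. Suppose that it has a model $(G_i,S_i,\LL_i)$ over $\Omega_i$ for $i=1,2$. Then there is a divisor $B\in|\LL^{\otimes a}|$, for some $a>0$, that descends to both $G_1$ and $G_2$.
\end{prop}

\begin{proof}
We first assume that the four fields are separably closed. We embed $G_1$ and $G_2$ by their complete linear systems. The identification of the two models is then given by an element $\phi\in\PGL_{\rho+1}(\Omega)$. By separability, $\phi$ is defined over a smooth $\Omega_1\Omega_2$-subalgebra of $\Omega$. The field $\Omega_1\Omega_2$ is the union of the fraction fields of the rings $\Omega_1\otimes_{\Omega_0}R$, where $R$ runs over the smooth $\Omega_0$-subalgebras of $\Omega_2$. Hence we can choose $T=\Spec R$ with the following properties.
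\begin{itemize}
\item $(G_2,S_2)$ extends to a pair of closed subschemes of $\PP^\rho_T$.
\item There is a smooth morphism $W\to T_{\Omega_1}$, with $W\ne\emptyset$, over which this pair is projectively equivalent to the constant family $(G_1,S_1)$.
\end{itemize}
The image of $W$ is open, and $T(\Omega_0)$ is dense in $T_{\Omega_1}$. We choose $x\in T(\Omega_0)$ in this image, and we let $(G_0,S_0,\LL_0)$ be the fiber over $x$. Since $W_x$ is smooth, it has an $\Omega_1$-point. Thus this triple becomes isomorphic to $(G_1,S_1,\LL_1)$ over $\Omega_1$. It therefore becomes isomorphic to $(G,S,\LL)$ over $\Omega$, and in particular it is torus-free. By \eqref{eq-point}, it also becomes isomorphic to $(G_2,S_2,\LL_2)$ over $\Omega_2$.

We now have two isomorphisms $(G_0)_\Omega\to G$, defined over $\Omega_1$ and $\Omega_2$ respectively. They differ by an automorphism of the triple. Hence they send the divisor given by Lemma \ref{lem-inv} to the same divisor $B$, and $B$ descends to both models.

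In general, we pass to the separable closures inside $\Omega^s$. The hypotheses are preserved. For the second one, note that $\Omega_1^s$ and $\Omega_2^s$ are algebraically independent regular extensions of $\Omega_0^s$. We obtain a divisor on $G_{\Omega^s}$, and we take the sum of its finitely many conjugates under $\Gal(\Omega^s/\Omega)$. Each conjugate is defined over $\Omega_i^s$. By regularity, $\Gal(\Omega^s/\Omega)$ surjects onto $\Gal(\Omega_i^s/\Omega_i)$. Hence the sum descends to $G_i$ for $i=1,2$.
\end{proof}

\subsection{Fields of bounded degree}
Let $k_i$ be perfect fields of positive characteristic, and let $h_i$ be positive integers. Let $\Lambda^*$ be the ultraproduct of the fields $\Lambda_i=k_i(t_1,\dots,t_b)$. It may have characteristic zero. We write $x_i=O(h_i)$ if there is a constant $c$ such that $x_i\le ch_i$ for almost all $i$. For $J\subset\{1,\dots,b\}$, we define a subfield of $\Lambda^*$ by
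\[
\Lambda_J:=\{(a_i)\in\Lambda^*\mid\text{$\deg_ja_i=O(h_i)$ for every $j\in J$}\}.
\]

\begin{lem}\label{lem-fields}
The extension $\Lambda^*/\Lambda_J$ is regular. If $j\notin J$, then $\Lambda^*$ is separable over $\Lambda_J\Lambda_{\{j\}}$, and $\Lambda_J$ and $\Lambda_{\{j\}}$ are linearly disjoint over $\Lambda_{J\cup\{j\}}$.
\end{lem}

\begin{proof}
If $a\in\Lambda_i$ is a root of a monic polynomial with coefficients $c_\nu$, then a comparison of poles gives $\deg_la\le\sum\deg_lc_\nu$ for every $l$. Hence $\Lambda_J$ is algebraically closed in $\Lambda^*$.

For separability, we may assume that $\Lambda^*$ has characteristic $p>0$. Every $a\in\Lambda_i$ is uniquely written as $\sum a_\beta^pt^\beta$ with $0\le\beta_l<p$. Writing $a=u/w=uw^{p-1}/w^p$ and expanding the numerator, we see that $\deg_la_\beta\le\deg_la$. Thus $t_1,\dots,t_b$ is a $p$-basis of $\Lambda^*$ and of every $\Lambda_J$. It is then also a $p$-basis of $\Lambda_J\Lambda_{\{j\}}$. This proves the assertions on separability.

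Suppose that $a_1,\dots,a_s\in\Lambda_{\{j\}}$ satisfy a nontrivial relation $\sum c_\nu a_\nu=0$ over $\Lambda_J$. We have to find a nontrivial relation over $\Lambda_{J\cup\{j\}}$. We work at an index $i$, which we omit from the notation. After clearing denominators, the $a_\nu$ and the $c_\nu$ are polynomials, and there is a positive integer $\delta=O(h_i)$ such that $\deg_ja_\nu\le\delta$ and $\deg_lc_\nu<\delta$ for $l\in J$.

Put $k'=k_i(t_l\mid l\notin J\cup\{j\})$. Consider the $s$-tuples of polynomials over $k'(t_j)$ in the variables $(t_l)_{l\in J}$, of degree less than $2\delta$ in each variable. They form a space of dimension $u=s(2\delta)^{|J|}$. The relations among the $a_\nu$ form a subspace of dimension at least $\delta^{|J|}$, because we can multiply $(c_\nu)$ by monomials. This subspace is the generic fiber of the kernel of a map $\OO^u\to\OO(\delta)^{u'}$ on $\PP^1_{k'}$. The kernel has degree at least $-u\delta$, so it has a line bundle summand of degree at least $-2^{|J|}s\delta$. This summand gives a nontrivial relation of degree $O(h_i)$ in $t_j$ and in each $t_l$ with $l\in J$.
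\end{proof}

\section{Heights and boundedness}\label{sec-proof}

\subsection{The height inequality}

\begin{proof}[Proof of Theorem \ref{thm-height}]
Suppose that the theorem fails. For each $i\in\Z_{>0}$, we take $(X_i,\Delta_i)\to(\PP^1)^b$ over a perfect field $k_i$, together with $L_i$, for which the conclusion fails with $C=i$. We may assume that $b$ is independent of $i$. We put $h_i=h(X_i,\Delta_i)$, and we let $\gamma_{ij}$ be the functions on $X_i$ given by Proposition \ref{prop-gamma}. Let $G_i$ be the generic fiber, and let $S_i\subset G_i$ be the reduced support of the boundary. We use the fields $\Lambda_J\subset\Lambda^*$ of Lemma \ref{lem-fields}.

\begin{step}
We construct the limit of the generic fibers.

By Lemma \ref{lem-bound}, the varieties $G_i$ embedded by $|L_i|$ are defined in bounded degree. By Proposition \ref{prop-gamma} (iii) and Proposition \ref{prop-emb}, $S_i$ is a union of components of a member of a bounded multiple of $L_i$. Hence $S_i$ is also defined in bounded degree. As in \S\ref{subsec-ultra}, we obtain a variety $G^*$ over $\Lambda^*$, a reduced subscheme $S^*$ and a very ample line bundle $\LL$.

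The triple $(G^*,S^*,\LL^{\otimes a})$ is torus-free for every $a\ge1$. Indeed, a failure would occur over a finite separable extension of $\Lambda^*$, which is an ultraproduct of finite separable extensions of the $\Lambda_i$. Over these, $G_i$ is a disjoint union of boundedly many integral schemes, and so is $G^*$. A one-parameter subgroup is given by a basis of sections and a list of integer weights. It preserves a subscheme if and only if the ideal is homogeneous for these weights. This condition would pass to almost all $i$, contrary to Lemma \ref{lem-torus}.
\end{step}

\begin{step}\label{step-model}
We call a nonempty subset $J\subset\{1,\dots,b\}$ \emph{good} if there are an integer $a\ge1$ and $\Q$-effective divisors $A_i$ on $X_i$, for almost all $i$, such that
\[
A_i|_{G_i}\sim aL_i\qquad\text{and}\qquad\gamma_{ij}(A_i)=O(h_i)\quad\text{for all $j\in J$}.
\]
Every singleton is good by Proposition \ref{prop-gamma} (iii). In this step, we attach to a good set $J$ a model over $\Lambda_J$.

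Proposition \ref{prop-emb} gives divisors $D_i$ and sections $v_{i0},\dots,v_{i\rho}\in H^0(X_i,D_i)$. By Lemma \ref{lem-bound}, we may assume that $\rho$ is independent of $i$. By Proposition \ref{prop-gamma} (ii), we have
\begin{equation}\label{eq-small}
\gamma_{ij}(D_i)=O(h_i)\qquad\text{for all $j\in J$}.
\end{equation}
The sections define an embedding $G^*\subset\PP^\rho_{\Lambda^*}$ by a power of $\LL$. Fix a degree $u$. The degree $u$ part of the ideal of $G_i$ is spanned by the minimal linear relations among the monomials of degree $u$ in the $v_{i\nu}$. These monomials are sections of $uD_i$. By Lemma \ref{lem-rel} and \eqref{eq-small}, the coefficients of these relations have degree $O(h_i)$ in $t_j$ for every $j\in J$. Hence the ideal of $G^*$ is defined over $\Lambda_J$. We denote the resulting model by $G_J\subset\PP^\rho_{\Lambda_J}$.

The scheme $S^*$ is a reduced union of irreducible components of the hyperplane section $\{v_0=0\}$. Since $\Lambda^*/\Lambda_J$ is regular, $S^*$ descends to $G_J$.
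\end{step}

\begin{step}\label{step-div}
Let $J$ be good, and let $B\in|\LL^{\otimes a}|$ be a divisor that descends to $G_J$. It is the limit of divisors $B_i\in|aL_i|$. We show that the closures $\bar B_i\subset X_i$ satisfy $\gamma_{ij}(\bar B_i)=O(h_i)$ for all $j\in J$.

There is a form $\Phi$ over $\Lambda_J$, say of degree $u$, that belongs to the ideal of $B$ but not to the ideal of $G^*$. After clearing denominators, it is the limit of forms $\Phi_i$ with coefficients in $k_i[t_1,\dots,t_b]$. Let $\delta_{il}$ be the maximal degree in $t_l$ of these coefficients. Then $\delta_{ij}=O(h_i)$ for $j\in J$. Now $\Phi_i(v_{i0},\dots,v_{i\rho})$ is a nonzero section of $uD_i+\sum_l\delta_{il}H_l$, and its divisor of zeros contains $\bar B_i$. For $j\in J$, Proposition \ref{prop-gamma} and \eqref{eq-small} give
\[
\gamma_{ij}(\bar B_i)\le u\gamma_{ij}(D_i)+\delta_{ij}=O(h_i).
\]
\end{step}

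\begin{step}
We complete the proof by induction on $J$.

Suppose that $J$ is good and $j\notin J$. By Step \ref{step-model}, for a suitable $a$, the triple $(G^*,S^*,\LL^{\otimes a})$ has models over $\Lambda_J$ and over $\Lambda_{\{j\}}$. By Lemma \ref{lem-fields}, we can apply Proposition \ref{prop-desc} with $\Omega_0=\Lambda_{J\cup\{j\}}$. We obtain a divisor $B$ in a positive multiple of $\LL$ that descends to both $G_J$ and $G_{\{j\}}$. By Step \ref{step-div}, applied to $J$ and to $\{j\}$, the effective divisors $\bar B_i$ show that $J\cup\{j\}$ is good.

Therefore $J=\{1,\dots,b\}$ is good. In the embeddings of Step \ref{step-model}, the ideals of $G_i$ and $S_i$ are generated in bounded degree by \S\ref{subsec-ultra}. In each fixed degree, they have bases whose coefficients are polynomials of degree $O(h_i)$ in all the variables. Thus the conclusion of the theorem holds for almost all $i$ with one constant $C$. This contradicts the choice of the $X_i$.\qedhere
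\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-north}]
The two ideals in Theorem \ref{thm-height} are determined by a bounded number of polynomials in $t_1,\dots,t_b$ of degree at most $Ch$. There are at most $|k|^{(Ch+1)^b}$ choices for each polynomial.
\end{proof}

\begin{ex}\label{ex-sharp}
Let $\lambda\in k[t_1,\dots,t_b]$ be nonconstant and of degree at most $h$ in each variable. The equation
\[
(\lambda-1728)(y^2z+xyz-x^3)+36xz^2+z^3=0
\]
defines an elliptic curve over $\Lambda$ with $j$-invariant $\lambda$. By adjunction, the normalization of this hypersurface of $\PP^2\times(\PP^1)^b$ has height at most $h$. If $k$ is finite, we obtain $|k|^{(h+1)^b}-|k|$ pairwise non-isomorphic curves. Hence the exponent $h^b$ in Corollary \ref{cor-north} cannot be lowered. By the proof of that corollary, neither can the linear bound in Theorem \ref{thm-height}.
\end{ex}

\subsection{Boundedness}
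To apply Theorem \ref{thm-height} over a general base, we have to resolve some pencils. The following lemma controls the change of the log canonical divisor.

\begin{lem}\label{lem-pencil}
Let $X$ be a normal variety, and let $\Delta\ge0$ be a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Let $s$ and $s'$ be nonzero sections of a line bundle. Let $\pi\colon X'\to X$ be the normalized graph of $s/s'\colon X\dashrightarrow\PP^1$, and let $V$ be the fixed divisor of the pulled-back pencil. Then
\[
\Delta':=\pi^*(K_X+\Delta)+V-K_{X'}
\]
is effective.
\end{lem}

\begin{proof}
It suffices to consider a $\pi$-exceptional prime divisor $w$. Since $X'\to X\times\PP^1$ is finite, the center $x$ of $w$ on $X$ has codimension two, and $s/s'$ is a unit at $w$. We regard $s$ and $s'$ as elements of $\OO_{X,x}$. Then the coefficient of $w$ in $V$ is $w(s')$.

The normal two-dimensional ring $\OO_{X,x}$ is Cohen--Macaulay. Hence the hypersurface $Y=\{s=Ts'\}\subset\Spec\OO_{X,x}[T]$ has dualizing sheaf $\omega_X\otimes\OO_Y$. On the main component of $Y$, the section $\eta\otimes1$ corresponds to the rational form $\pm\eta/s'$. The trace for the finite map from the corresponding chart of $X'$ to $Y$ shows that $\omega_{X',w}\subset s'^{-1}\omega_{X,x}\cdot\OO_{X',w}$. Thus some $\eta\in\omega_{X,x}$ vanishes along $w$, as a form on $X'$, to order at most $w(s')$. Since $\Delta\ge0$, this order is at least the discrepancy of $w$ with respect to $(X,\Delta)$. The lemma follows.
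\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
Put $b=\dim Z$. We choose sections $s_0,\dots,s_b$ of $H_Z$ such that the functions $t_j=s_j/s_0$ are algebraically independent. Then $[k(Z):\Lambda]\le v$, so the generic fiber $G$ is a $(dv,\epsilon)$-pair over $\Lambda$. Let $Z'$ be the normalized graph of $Z\dashrightarrow(\PP^1)^b$. We omit pullbacks from the notation.

We apply Lemma \ref{lem-pencil} successively to the pencils $(s_j,s_0)$. We obtain a pair $(X',\Delta')$ over $Z'$ with the same generic fiber, such that $\Delta'\ge0$ and
\[
K_{X'}+\Delta'\sim_\Q N+bH_Z-H.
\]
On $Z'$, the divisors $H$ and $H_Z$ are nef, and $bH_Z-H$ is linearly equivalent to an effective divisor. Hence $H^{b-1}\cdot H_Z\le b^{b-1}v$, while $H^b\ge1$. By Siu's inequality (\cite[Theorem 2.2.15]{L}, whose proof works in every characteristic), $(b^bv+1)H-H_Z$ is big. Since $2H_Z-N$ is big as well, we obtain
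\[
h(X',\Delta')\le(b+2)(b^bv+1).
\]

Theorem \ref{thm-height} now gives equations of $G\subset\PP^\rho_\Lambda$ of bounded degree in all the variables. Substituting $t_j=s_j/s_0$ and clearing denominators, we obtain equations of bounded bidegree on $Z\times\PP^\rho$. Over the generic point of $Z$, they define $G\times_\Lambda k(Z)$. This scheme contains $G$ as a closed subscheme of the same dimension. Hence the closure of $G$ in $Z\times\PP^\rho$ is an irreducible component of their zero set, and its degree is bounded by B\'ezout's theorem. The same argument applies to $\Supp\Delta|_G$.

Finally, a general projection shows that $X$ is birational to a hypersurface of bounded degree in $\PP^{n+1}$. The geometrically integral hypersurfaces of bounded degree are parametrized by a scheme of finite type over $\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lift}]
Let $T$ be the parameter scheme at the end of the previous proof. Suppose that an integral closed subscheme $T'\subset T$ dominates $\Spec\Z$. Its generic hypersurface has a projective resolution by Hironaka's theorem. This resolution extends over a dense open subset of $T'$, which we may take smooth over $\Z$, to a smooth projective family that is fiberwise birational to the given one. By Noetherian induction, $T$ is covered by finitely many such subsets together with finitely many fibers of $T\to\Spec\Z$. Every $k$-point of a smooth $\Z$-scheme lifts to $W(k)$, and the corollary follows.
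\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kappa}]
Let $g\colon X\to Z$ be the Iitaka fibration, and write $K_X\sim_\Q g^*N$. The Iitaka volume is $\deg N$. By Theorem \ref{thm-bdd} and Example \ref{ex-regular}, it suffices to bound the genus $g_Z$ of $Z$.

Let $Z_e\to Z$ be the $k$-linear Frobenius morphism of degree $q$, and let $X_e$ be the normalization of $X\times_ZZ_e$. Its generic fiber is smooth. Since the conductor is effective, $K_{X_e}$ is bounded above, up to $\Q$-linear equivalence, by the pullback of a $\Q$-divisor on $Z_e$ of degree $q(\deg N-2g_Z+2)+2g_Z-2$. We choose a finite map $Z_e\to\PP^1$ of degree at most $g_Z+1$, and an effective very ample divisor $A$ on $X_e$. By Lemma \ref{lem-free}, $K_{X_e}+\delta A+4H$ is $\Q$-effective for every small rational $\delta>0$. Intersecting with $A^{n-1}$ and letting $\delta\to0$, we obtain
\[
q(\deg N-2g_Z+2)+2g_Z-2+4(g_Z+1)\ge0.
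\]
Letting $e\to\infty$, we conclude that $2g_Z-2\le\deg N\le v$.
\end{proof}

\end{document}
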